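# Sharp identification of outcome conditioned effects of finite interventions

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines what cross-sectional data reveal about the effect of a *finite* change in a treatment on the individuals in a given range of the outcome distribution. The derivative of this effect at zero is the outcome conditioned partial policy effect of Zhang, Jin and Lin (2024). We allow discrete, continuous and vector treatments, heterogeneity of any dimension, and any closed shape restriction that is preserved by maxima and minima.

There are four results. (i) Sharp bounds on the mean effect and on the distribution of individual effects are given by shortest paths, computed from the conditional distribution function. (ii) For a continuous scalar treatment with monotone response or bounded marginal effects, we find the entire identified set for the joint law of two potential outcomes. It consists of all laws with the observed margins that lie above one explicit distribution function, which replaces the lower Fréchet–Hoeffding bound. (iii) With bounded marginal effects, the identified interval for an intervention of size $\delta$ shrinks like $\delta^2$, with an explicit constant. (iv) Any confidence band for the conditional distribution function yields confidence bounds for all interventions at once.

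## 1 Introduction

A policy aimed at low earners or low-weight infants should be judged by what it does for those individuals. Let $Y=m(D,X,U)$, where $D$ is a treatment, $X$ holds observed controls and $U$ is unobserved. Write $Y(t)=m(t,X,U)$ for the individual's response curve. An intervention replaces $D$ by $\mathcal G(D,X)$ and $Y$ by $Y_{\mathcal G}=Y(\mathcal G(D,X))$. Its *outcome conditioned policy effect* (OCPE) is

$$\Theta(\mathcal G)=E[\,Y_{\mathcal G}-Y\mid A\,],\qquad A=\{q_1<Y\le q_2\}.\tag{1.1}$$

Zhang, Jin and Lin (2024), henceforth ZJL, identify and estimate the derivative $\theta$ of (1.1) along a family of interventions $\mathcal G_\delta$ at $\delta=0$. They call it the outcome conditioned partial policy effect (OCPPE), and they predict the effect of an actual policy by $\delta\theta$.

The effect itself is harder to learn, because it depends on the joint law of two potential outcomes. Yet the data show the marginal distribution at every dose, and the response curves must fit all of these margins together. What this implies is a transport problem with a continuum of marginal constraints. We solve that problem.

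The solution rests on one distance. Regard a pair $z=(d,y)$ as a node that stands for the event $\{Y(d)\le y\}$, whose probability $F(z)$ is identified. A shape restriction says that some of these events imply others. Link two nodes when one implies the other, give the link the length $|F(z)-F(z')|$, and let $\Delta$ be the shortest-path distance. Then

$$P\big(Y(s)\le a,\;Y(t)\le b\big)\ \ge\ \tfrac12\big[F(s,a)+F(t,b)-\Delta\big((s,a),(t,b)\big)\big].\tag{1.2}$$

We show that (1.2) is sharp. For a continuous scalar dose with slope restrictions, we show that it is the *only* constraint on the joint law beyond its margins.

**Example 1** (Job training). Suppose an extra day of training never lowers a wage and raises it by at most $u$. Our results bound sharply the gain of the lowest-paid quarter from thirty more days, and the share of them who gain at least a given amount.

**Example 2** (Smoking and birth weight). Suppose smoking never raises birth weight. Our results bound sharply the effect of halving cigarette consumption on the infants who now weigh under 2500 grams.

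*The paper makes three contributions.* First, Theorems 2.1 and 2.2 give sharp bounds for any treatment space. They cover exactly the closed shape restrictions under which the data can never refute rank invariance (Proposition 2.1).

Second, Theorem 3.1 describes the whole identified set for a continuous dose. Pointwise sharp bounds need not be jointly attainable, and with three discrete doses they can fail to be. The continuum makes the problem planar, and this is what drives the theorem.

Third, Theorems 4.1–4.3 connect the finite and infinitesimal effects. They express the bounds through the local average derivative, give the exact second-order loss of identification, and provide confidence bounds.

*Relationship to the Literature.* Hoderlein and Mammen (2007) identify the mean marginal effect given the outcome. That result underlies the OCPPE, which also builds on the unconditional policy effects of Firpo, Fortin and Lemieux (2009) and Rothe (2012).

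The closest results for finite effects use two margins. Without shape restrictions, Makarov (1981), Heckman, Smith and Clements (1997) and Fan and Park (2010) bound the distribution of effects. Kaji and Cao (2023) bound outcome conditioned effects of a binary treatment. Under the monotone response assumption of Manski (1997), Kim (2014) and Côté and Wang (2026) bound the distribution of effects. Rogers (1999), Arnold, Molchanov and Ziegel (2020) and Nutz and Wang (2022) study the least dependent monotone coupling.

With finitely many treatments and outcomes, Hashimoto, Kawakami and Tian (2026) handle monotonicity by linear programming. Shu and Li (2026) prove sharpness of closed-form bounds without shape restrictions, and leave monotonicity for future work. Both papers also use confounded observational data, which we do not. To our knowledge, no earlier work gives sharp bounds that use a continuum of margins, or the identified set in Theorem 3.1.

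Several tools are borrowed. Distances serve as extremal potentials in McShane (1934) and Hassin (1981). The crossing inequality for planar distances is familiar from graph algorithms (Fakcharoenphol and Rao, 2006). Our exchange step adapts Tchen (1980) and the tableau criterion for the Bruhat order (Björner and Brenti, 2005, Theorem 2.1.5). Our bounds compose along the dose axis by the tropical product of copulas studied by Defant (2025) and Presniakov and Tiskin (2026), and Theorem 3.1 was suggested by the subword description of Bruhat intervals.

Section 2 derives the sharp bounds, and Section 3 the full identified set. Section 4 treats computation and inference, and Section 5 contains extensions. Section 6 gives an example and Section 7 concludes. All proofs are in the Appendix.

*Notations.* The treatment space $\mathcal D\subset\mathbb R^k$ is Borel. The set of nodes is $Z=\mathcal D\times[-\infty,\infty]$, and $E_z=\{Y(d)\le y\}$ for $z=(d,y)$. We write $\bot$ for any node with $y=-\infty$ and $\top$ for any node with $y=\infty$. We allow $-\infty\le q_1<q_2\le\infty$ and assume $P(A)>0$.

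## 2 OCPE and Its Identification

A curve *obeys the implication* $(z,z')$, with $z=(d,y)$ and $z'=(d',y')$, if $Y(d)\le y$ implies $Y(d')\le y'$. Every curve obeys the trivial implications $(\bot,z)$, $(z,\top)$, and $((d,y),(d,y'))$ for $y\le y'$.

**Assumption 2.1.** Every response curve obeys a given Borel set of implications.

Let $\preceq$ be the preorder on $Z$ generated by these implications and the trivial ones. A function $G$ on $Z$ is *isotone* if $z\preceq z'$ implies $G(z)\le G(z')$.

Assumption 2.1 covers monotonicity in a scalar or vector treatment, bounds on slopes or elasticities, and any modulus of continuity. It also covers two-good demand that never reveals each of two bundles to be strictly preferred to the other. It does not cover concavity. Its scope is described by the next result.

**Proposition 2.1.** *For a set $\mathcal M\subset\mathbb R^{\mathcal D}$ that is closed in the product topology, the following are equivalent.*

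1. *$\mathcal M$ is closed under pointwise maximum and minimum.*
2. *$\mathcal M$ is the set of curves obeying some family of implications.*
3. *The quantile curves of every random curve in $\mathcal M$ belong to $\mathcal M$.*

The equivalence of 1 and 2 is classical lattice theory (see Topkis, 1976). Hausman and Newey (2016) use property 3 for two-good demand.

**Assumption 2.2.** There is an identified Borel function $F(t,y\mid x)$ such that, for almost every $(d,x)$,

$$P\big(Y(t)\le y\mid D=d,X=x\big)=F(t,y\mid x)\quad\text{for all }t\in\mathcal D,\ y\in\mathbb R .$$

This is weak unconfoundedness (Hirano and Imbens, 2004). Under the usual support and continuity conditions, $F$ is the observable conditional distribution function of $Y$. ZJL make the stronger assumption that $U$ is independent of $D$ given $X$. All our bounds are valid in their model, and Section 5.1 shows when they remain sharp there.

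A model is *admissible* if it satisfies both assumptions with the given $F$ and the given law of $(D,X)$. One exists if and only if $F(\cdot\mid x)$ is isotone for almost every $x$ (Lemma A.1), and we assume this. From now on we suppress $x$.

A *chain* from $w$ to $z$ is a finite sequence $w=z_0,\dots,z_J=z$ whose consecutive nodes are comparable under $\preceq$. Taking infima over chains, define

$$\rho(w,z)=\inf\sum_j\big[F(z_j)-F(z_{j-1})\big]^+,\qquad \Delta(w,z)=\inf\sum_j\big|F(z_j)-F(z_{j-1})\big|.\tag{2.1}$$

So $\rho$ charges upward steps, while downward steps are free. Both functions satisfy the triangle inequality, and $2\rho(w,z)=\Delta(w,z)+F(z)-F(w)$.

Given $(D,X)=(d,x)$, put $w_j=(d,q_j)$ and $p=F(w_2)-F(w_1)$. Define

$$\overline G(z)=\min\{p,\ \rho(w_1,z)\},\qquad \underline G(z)=\big[p-\rho(z,w_2)\big]^+.\tag{2.2}$$

**Theorem 2.1.** *Let Assumptions 2.1–2.2 hold.*

*(i) Every admissible model satisfies $\underline G(z)\le P(A\cap E_z\mid D,X)\le\overline G(z)$. One admissible model attains the upper bound at all nodes $z$ simultaneously, and another attains the lower bound.*

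*(ii) If $Y$ and $Y_{\mathcal G}$ are integrable, the identified set of $\Theta(\mathcal G)$ is $[\underline\Theta,\overline\Theta]$, where*

$$\underline\Theta=\frac{E\int\big[\overline G(D,y)-\overline G(\mathcal G(D,X),y)\big]dy}{P(A)},\qquad \overline\Theta=\frac{E\int\big[\underline G(D,y)-\underline G(\mathcal G(D,X),y)\big]dy}{P(A)}.\tag{2.3}$$

The same method bounds the probability of any event that is described by implications. Let $\mathcal I$ be a Borel set of implications, which may depend on $(D,X)$ in a Borel way. Define $\rho_{\mathcal I}$ as $\rho$, but also allow a free step from $z'$ to $z$ whenever $(z,z')\in\mathcal I$.

**Theorem 2.2.** *Under Assumptions 2.1–2.2, the largest value of $P(Y(\cdot)\text{ obeys }\mathcal I\mid D,X)$ over admissible models is $\rho_{\mathcal I}(\bot,\top)$, and it is attained. In particular, the largest value of $P\big(A,\ Y(t)-Y\ge c\mid D=d,X\big)$ is the smaller of $p$ and*

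$$\inf_{J\ge1,\ a_1,\dots,a_J}\Big\{\rho\big(w_1,(d,a_1)\big)+\sum_{j=1}^{J-1}\rho\big((t,a_j+c),(d,a_{j+1})\big)+\rho\big((t,a_J+c),w_2\big)\Big\}.\tag{2.4}$$

**Remark 2.1.** With no shape restriction, nodes at different treatments are connected only through $\bot$ and $\top$. Then (2.3) and (2.4) reduce to the two-margin bounds of Kaji and Cao (2023) and Makarov (1981). For a binary monotone treatment, (1.2) reduces to the distribution function in Nutz and Wang (2022).

**Remark 2.2.** The event in Theorem 2.2 may involve infinitely many potential outcomes. For example, the theorem gives the largest share of a population whose response can be monotone over the whole dose range.

## 3 The Identified Set with a Continuous Treatment

**Assumption 3.1.** $\mathcal D=[d_0,d_1]$ with $d_0<d_1$, and $F$ is continuous in $(d,y)$. The shape restriction is

$$\ell\,(t-s)\le Y(t)-Y(s)\le u\,(t-s)\qquad\text{for all }s<t,$$

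where $-\infty\le\ell<u\le\infty$ and at least one of $\ell,u$ is finite.

Monotone response is the case $\ell=0$, $u=\infty$. We work conditionally on $(D,X)$. A law of the response curve is *admissible* if it obeys the restriction and has margins $F$. Define

$$\underline H(w,z)=\tfrac12\big[F(w)+F(z)-\Delta(w,z)\big]=F(w)-\rho(z,w)=F(z)-\rho(w,z).$$

**Theorem 3.1.** *Let Assumption 3.1 hold.*

*(i) For each $s$ there is an admissible law under which $P(E_w\cap E_z)=\underline H(w,z)$ for all nodes $w=(s,a)$ and all nodes $z$. If $\ell\ge0$ or $u\le0$, then for each $q\in\mathbb R$ there is also an admissible law under which this holds for all $w\in\mathcal D\times\{q\}$ and all $z$.*

*(ii) Let $H$ be a bivariate distribution function with margins $F(s,\cdot)$ and $F(t,\cdot)$. Then $H$ is the distribution function of $(Y(s),Y(t))$ under some admissible law if and only if*

$$H(a,b)\ge\underline H\big((s,a),(t,b)\big)\qquad\text{for all }a,b.$$

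The identified set is therefore an interval in the concordance order. Its top is rank invariance. Its bottom is $\underline H$, which is itself a distribution function.

This reduces every question about $(Y(s),Y(t))$ to a problem about bivariate distributions. For example, with finite second moments, the variance of the individual effect is smallest under rank invariance and largest under $\underline H$.

**Remark 3.1.** The theorem can fail for discrete doses. Let $Y(1),Y(2),Y(3)$ each be uniform on $\{1,2,3\}$, with $|Y(d+1)-Y(d)|\le1$. The equal mixture of the curves $(1,2,3)$, $(2,1,1)$, $(3,3,2)$ is admissible, and so is its reversal in $d$. Together they show that the pointwise sharp bound for $(Y(1),Y(3))$ is the distribution function of the coupling $Y(3)=4-Y(1)$. That coupling is not admissible, since it forces $P(Y(2)=2)\ge2/3$.

## 4 Computation and Inference

### 4.1 The bounds in terms of marginal effects

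**Assumption 4.1.** Assumption 3.1 holds with $\ell$ and $u$ finite. $F$ is continuously differentiable in $(d,y)$, with gradient bounded uniformly in $(d,y,x)$.

Let $f=\partial_yF$ and $\mu=-\partial_dF/f$. The function $\mu$ is the local average derivative of Hoderlein and Mammen (2007). Put

$$\kappa_u=\partial_dF+uf=f\,(u-\mu),\qquad \kappa_\ell=-\partial_dF-\ell f=f\,(\mu-\ell).$$

Both are nonnegative because $F$ is isotone. Call a function of the dose a *staircase* if it is continuous and piecewise linear, with slopes in $\{\ell,u\}$.

**Theorem 4.1.** *Let Assumption 4.1 hold. If $w$ and $z$ are comparable, then $\Delta(w,z)=|F(w)-F(z)|$. Otherwise write $w=(s,a)$ and $z=(t,b)$, labelled so that $s<t$. Then*

$$\Delta(w,z)=\inf_\gamma\int_s^t\kappa_{\gamma'(r)}\big(r,\gamma(r)\big)\,dr,\tag{4.1}$$

*where the infimum is over staircases with $\gamma(s)=a$ and $\gamma(t)=b$.*

Formula (4.1) is a one-dimensional dynamic program. For other restrictions, (2.1) can be computed by Dijkstra's algorithm on a grid of nodes. A grid can only increase $\rho$, so the resulting bounds stay valid.

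### 4.2 Small interventions

Let $\Theta^\circ$ be the OCPE under rank invariance, which is a known functional of $F$. Let $S=f\,(u-\mu)(\mu-\ell)$, with $S=0$ where $f=0$.

**Theorem 4.2.** *Let Assumption 4.1 hold and let $q_1,q_2$ be finite. Suppose that $\mathcal G_\delta$ takes values in $\mathcal D$, that $|\mathcal G_\delta(D,X)-D|\le C|\delta|$, and that $(\mathcal G_\delta(D,X)-D)/\delta\to\vartheta(D,X)$ almost surely. Then, as $\delta\to0$,*

$$\underline\Theta_\delta=\Theta^\circ_\delta-\frac{\delta^2\,E\big[\vartheta^2S(D,q_1)\big]}{2P(A)}+o(\delta^2),\qquad \overline\Theta_\delta=\Theta^\circ_\delta+\frac{\delta^2\,E\big[\vartheta^2S(D,q_2)\big]}{2P(A)}+o(\delta^2).$$

*Moreover $\Theta^\circ_\delta=\delta\theta+o(\delta)$, where $\theta=-P(A)^{-1}E\big[\vartheta\int_{q_1}^{q_2}\partial_dF(D,y)\,dy\big]$ is the OCPPE.*

**Remark 4.1.** The factor $(u-\mu)(\mu-\ell)$ is the largest variance of a variable in $[\ell,u]$ with mean $\mu$. So the loss of identification comes from the dispersion of marginal effects at the two ends of the outcome range. The loss diverges when $\ell\to-\infty$ and $u\to\infty$. The accuracy of the prediction $\delta\theta$ thus depends on a restriction on individual responses, and the theorem quantifies that dependence.

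### 4.3 Confidence bounds

Let $[F^-,F^+]$ be a confidence band for $F$. Define $\widehat\rho$ as $\rho$, but charge an upward step from $z$ to $z'$ the amount $F^+(z')-F^-(z)$.

**Theorem 4.3.** *Suppose $F^-\le F\le F^+$ and $F^+-F^-\le\varepsilon$ at all nodes. Then $\rho\le\widehat\rho$ everywhere, and $\widehat\rho\to\rho$ pointwise as $\varepsilon\to0$. If Assumption 4.1 holds and $\nabla F$ is Lipschitz, then for all $w=(s,a)$ and $z=(t,b)$,*

$$\widehat\rho(w,z)-\rho(w,z)\le C\big(\varepsilon+|t-s|\sqrt\varepsilon\big),$$

*where $C$ depends only on $\ell$, $u$ and the Lipschitz constant.*

In (2.2), replace $\rho$ by $\widehat\rho$. Replace $p$ by $F^+(w_2)-F^-(w_1)$ in the upper bound and by $F^-(w_2)-F^+(w_1)$ in the lower bound. Whenever the band covers $F$, the resulting bounds hold for all outcome ranges and all interventions together. No derivative has to be estimated.

## 5 Extensions

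### 5.1 Full conditional independence

Suppose now, as ZJL do, that $U$ is independent of $D$ given $X$. The bounds conditional on one value $D=d$ stay sharp, because the law constructed for that value can be given to everyone. After averaging over $D$, a single law has to be extremal for all $d$. The second half of Theorem 3.1(i) provides such a law.

**Theorem 5.1.** *Let Assumption 3.1 hold with $\ell\ge0$ or $u\le0$, and let $Y$ and $Y_{\mathcal G}$ be integrable. Under full conditional independence, the identified set is still $[\underline\Theta,\overline\Theta]$ in each of these cases:*

*(a) $q_1=-\infty$ or $q_2=\infty$, and $\mathcal G$ is arbitrary;*

*(b) $\ell,u,q_1,q_2$ are finite and $\max(|\ell|,|u|)\,|\mathcal G(D,X)-D|\le(q_2-q_1)/2$.*

Case (a) covers both examples of the Introduction. Case (b) shows that Theorem 4.2 is exact in the model of ZJL when responses are monotone. The next result shows that a tractable formula cannot be expected in full generality.

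**Proposition 5.1.** *Under full independence, computing the sharp upper bound on $\Theta(\mathcal G)$ is NP-hard, even for a finite $\mathcal D\subset\mathbb R^2$, a binary outcome and monotone responses.*

### 5.2 Choosing a finite intervention

Return to Assumptions 2.1–2.2. The model that attains $\overline G$ in Theorem 2.1 does not depend on $\mathcal G$. Hence, for any class $\Pi$ of interventions with integrable outcomes,

$$\sup_{\mathcal G\in\Pi}\ \min_{\text{models}}\Theta(\mathcal G)=\min_{\text{models}}\ \sup_{\mathcal G\in\Pi}\Theta(\mathcal G)=\sup_{\mathcal G\in\Pi}\underline\Theta(\mathcal G).$$

The maximin policy for the target group thus solves an ordinary welfare maximization problem, with the identified payoff in (2.3). This is the counterpart, for finite interventions, of the infinitesimal nudges optimized by ZJL.

## 6 An Illustrative Example

Let $\mathcal D=[0,3]$, with no controls and nondecreasing responses. At dose $d$, let the outcome be distributed as $d+\epsilon$, where $\epsilon$ is uniform on $[0,1]\cup[2,3]$. Consider moving the lower half of the individuals at dose 0 to dose 3.

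The two end distributions are supported in $[0,3]$ and $[3,6]$, so every coupling of them is monotone. From these two margins, the sharp bounds on the mean effect are $[3,5]$.

Now use the intermediate doses. We have $F=1/2$ on the band $d+1\le y\le d+2$. Horizontal and vertical steps inside this band join $(0,3/2)$ to $(3,9/2)$, so these nodes are at distance zero. Nobody changes halves, and the mean effect equals 3. The intermediate doses turn an interval into a point.

## 7 Conclusions

The effect of a finite intervention on an outcome-defined group is partially identified, and its sharp bounds are given by shortest paths. For a continuous dose with slope restrictions, the same distance describes the entire identified set of joint laws. The OCPPE is the common tangent of the bounds at zero.

Two questions are left open. We do not obtain root-$n$ inference for the sharp bounds. Under full conditional independence, we do not determine the averaged bounds outside the cases of Theorem 5.1, although ours remain valid.

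## Appendix A: Proofs

### A.1 Notations and a basic construction

We argue conditionally on $(D,X)=(d,x)$. Each distance above is an infimum of a Borel function over Borel sets of finite chains. It is therefore universally measurable in its endpoints and in $(d,x)$ (Bertsekas and Shreve, 1978, Proposition 7.47). The models in Section 2 are explicit in these distances, so they can be built for all $(d,x)$ at once, with $U$ consisting of $D$ and independent uniform variables. If the event in Theorem 2.2 is not measurable, its probability means outer probability.

A sum of positive parts is at least the positive part of the sum. Hence

$$\rho(z,z')=[F(z')-F(z)]^+\quad\text{and}\quad\Delta(z,z')=|F(z')-F(z)|\qquad\text{for comparable }z,z'.\tag{A.1}$$

**Lemma A.1.** *Suppose $G(\bot)=0$ and both $G$ and $F-G$ are isotone. Then there are a random curve that satisfies Assumption 2.1 and has margins $F$, and an event $B$, such that $P(B\cap E_z)=G(z)$ for all $z$. On $B$, the curve obeys every implication $(z,z')$ with $G(z)\le G(z')$.*

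**Proof.** Let $g=G(\top)$. The increments of $G(t,\cdot)$ lie between zero and those of $F(t,\cdot)$. So $G(t,\cdot)$ is right-continuous, with limits $0$ and $g$. The same holds for $F-G$, with limits $0$ and $1-g$.

Let $V$ be uniform on $(0,1)\setminus\{g\}$ and $B=\{V<g\}$. Set

$$Y(t)=\begin{cases}\min\{y:G(t,y)\ge V\}&\text{on }B,\\ \min\{y:F(t,y)-G(t,y)\ge V-g\}&\text{off }B.\end{cases}$$

On $B$, the event $E_z$ is $\{V\le G(z)\}$. Off $B$, it is $\{V-g\le F(z)-G(z)\}$. All the claims follow. ∎

Taking $G=F$ gives the rank-invariant model. Conversely, the margins of any admissible model are isotone.

### A.2 Proofs for Section 2

**Proof of Proposition 2.1.** *1 implies 2.* Let $g$ obey every implication that is valid on $\mathcal M$, and fix $\epsilon>0$. For any $d,d'$, the curve $g$ violates the implication from $(d,g(d))$ to $(d',g(d')-\epsilon)$. So some $m_{dd'}\in\mathcal M$ violates it too, which means that $m_{dd'}(d)\le g(d)$ and $m_{dd'}(d')>g(d')-\epsilon$.

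For a finite set $T\subset\mathcal D$, the curve $m=\min_{d\in T}\max_{d'\in T}m_{dd'}$ lies in $\mathcal M$ and satisfies $g-\epsilon<m\le g$ on $T$. Since $\mathcal M$ is closed, $g\in\mathcal M$.

*2 implies 3.* The $v$-quantile of $Y(d)$ is at most $y$ exactly when $F(d,y)\ge v$. Also, $F$ is nondecreasing along every implication.

*3 implies 1.* The quantile curves of an equal mixture of two curves are their minimum and maximum. ∎

**Proof of Theorem 2.1.** Suppose $E_z$ occurs and $E_w$ does not. Along any chain from $w$ to $z$, the indicator of the event must rise at some step, and this cannot be a downward step. An upward step from $v$ to $v'$ produces a rise with probability $F(v')-F(v)$. The union bound gives

$$P(E_z\setminus E_w)\le\rho(w,z).\tag{A.2}$$

Since $A\cap E_z\subset E_z\setminus E_{w_1}$ and $A\setminus E_z\subset E_{w_2}\setminus E_z$, the bounds in (i) hold.

Let $z\preceq z'$. By (A.1) and the triangle inequality, both $\rho(w_1,z')-\rho(w_1,z)$ and $\rho(z,w_2)-\rho(z',w_2)$ lie in $[0,F(z')-F(z)]$. So each $G\in\{\overline G,\underline G\}$ is isotone, and so is $F-G$.

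By (A.1) again, $G(\bot)=G(w_1)=0$ and $G(w_2)=G(\top)=p$. Apply Lemma A.1. We get $P(A\cap B)=G(w_2)-G(w_1)=p=P(A)=P(B)$, so $A=B$ almost surely. This proves attainment.

For (ii), write

$$(Y_{\mathcal G}-Y)1_A=\int\big(1\{Y\le y\}-1\{Y_{\mathcal G}\le y\}\big)1_A\,dy .$$

At the observed dose, $\overline G(d,y)=\underline G(d,y)=P(A,\,Y\le y\mid D=d,X=x)$. So (i) gives the endpoints (2.3) and shows that they are attained. Mixtures of the two extremal models give every intermediate value. ∎

**Proof of Theorem 2.2.** Along a chain from $\bot$ to $\top$, the indicator of $E_z$ rises from 0 to 1. For a curve that obeys $\mathcal I$, it cannot rise at a free step. The union bound shows that the probability of obeying $\mathcal I$ is at most $\rho_{\mathcal I}(\bot,\top)$.

Now take $G=\rho_{\mathcal I}(\bot,\cdot)$. Appending one step to a chain shows that $0\le G(z')-G(z)\le F(z')-F(z)$ for $z\preceq z'$. It also shows that $G(z)\le G(z')$ for $(z,z')\in\mathcal I$. By Lemma A.1, there is an admissible curve that obeys $\mathcal I$ on an event of probability $G(\top)$.

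For (2.4), the event $A$ is described by the implications $(w_1,\bot)$ and $(\top,w_2)$. The event $Y(t)-Y(d)\ge c$ is described by $((t,a+c),(d,a))$ for all $a$. The new free steps are therefore $\bot\to w_1$, $w_2\to\top$ and $(d,a)\to(t,a+c)$.

The reverse steps $w_1\to\bot$ and $\top\to w_2$ are free as well. So the distance from $\bot$ to $\top$ equals that from $w_1$ to $w_2$, and a chain between the latter gains nothing from the first two new steps. Splitting it at the steps of the third kind gives (2.4), or $\rho(w_1,w_2)=p$ if there are none. ∎

### A.3 Proofs for Section 3

Here $Z$ is a compact rectangle. For finite nodes, $(s,a)\preceq(t,b)$ means $b-a\ge u(t-s)$ if $t>s$, $b-a\ge\ell(t-s)$ if $t<s$, and $b\ge a$ if $t=s$.

An *arc* is a continuous curve in $Z$ that is monotone for $\preceq$. Comparable finite nodes are joined by a straight arc. If one node is infinite, we use a vertical segment and part of the top or bottom edge.

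A *path* is a finite concatenation of arcs. Its length $|\gamma|$ is the sum of the absolute increments of $F$ over its arcs. Length is additive when a path is cut at any point, and $\Delta$ is the infimum of the lengths of paths.

The *fibres* are the vertical lines of $Z$. If $\ell\ge0$ or $u\le0$, we may instead take the fibres to be the horizontal lines. In either family, any two nodes of a fibre are comparable, and all fibres are ordered in the same direction.

**Lemma A.2.** *If $w\preceq w'$ lie in one fibre and $z\preceq z'$, then*

$$\Delta(w,z)+\Delta(w',z')\le\Delta(w,z')+\Delta(w',z).\tag{A.3}$$

**Proof. Step 1: $z$ and $z'$ lie in one fibre.** If $\Delta(w,w')=0$ or $\Delta(z,z')=0$, then (A.3) is an equality. This covers the top and bottom edges. If all four nodes lie in the same fibre, (A.3) follows from (A.1) and the corresponding inequality for real numbers.

Otherwise take a path from $w$ to $z'$ and a path from $w'$ to $z$. In each, replace the part up to the last visit to the starting fibre by a segment of that fibre. Then replace the part after the first subsequent visit to the final fibre by a segment of that fibre. By (A.1), neither change increases the length.

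Both paths now lie in the rectangle between the two fibres, and their endpoints alternate on its boundary. By the Jordan curve theorem they meet. Exchanging their tails at a common point gives paths from $w$ to $z$ and from $w'$ to $z'$ with the same total length.

**Step 2: general $z\preceq z'$.** If an arc from $z$ to $z'$ crosses the fibre of $w$, cut it there and add the two resulting inequalities. So we may assume that $z$ and $z'$ lie weakly on the same side of that fibre.

*Suppose the fibre of $z$ is the nearer one.* Any path $\gamma$ from $w$ to $z'$ meets it at some node $v$, and $|\gamma|\ge\Delta(w,v)+\Delta(v,z')$.

- If $z\preceq v$, Step 1 gives $\Delta(w,z)+\Delta(w',v)\le\Delta(w,v)+\Delta(w',z)$. Add $\Delta(v,z')$ to both sides and use the triangle inequality.
- If $v\preceq z$, then $\Delta(v,z')=\Delta(v,z)+\Delta(z,z')$ by (A.1), so $|\gamma|\ge\Delta(w,z)+\Delta(z,z')$. Combine this with $\Delta(w',z')\le\Delta(w',z)+\Delta(z,z')$.

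In both cases the left side of (A.3) is at most $|\gamma|+\Delta(w',z)$. Take the infimum over $\gamma$.

*Suppose the fibre of $z'$ is the nearer one.* Apply the same argument to a path from $w'$ to $z$, with the order reversed and with primed and unprimed nodes exchanged. ∎

**Lemma A.3.** *Let $W$ be a fibre together with $\bot$ and $\top$. Let $K_w$, $w\in W$, be functions on $Z$ such that*

- *$K_\bot=0$ and $K_\top=F$;*
- *$K_{w'}-K_w$ is isotone whenever $w\preceq w'$;*
- *$K_w(\bot)=0$ and $K_w(w)=K_w(\top)=F(w)$.*

*Then some admissible law has $P(E_w\cap E_z)=K_w(z)$ for all $w\in W$ and $z\in Z$.*

**Proof.** For $w\preceq w'$ we have $0\le K_{w'}-K_w\le F(w')-F(w)$. So $K_w$ depends on $w$ only through $\alpha=F(w)$, and we write it as $K_\alpha$. These values of $\alpha$ form a closed subset of $[0,1]$. Interpolate linearly across its gaps, and put $K_\alpha=F$ for $\alpha>1$.

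Then $K_\alpha(z)$ is 1-Lipschitz in $\alpha$, and its increments in $\alpha$ are isotone in $z$. Both $K_\alpha$ and $F-K_\alpha$ are isotone. Nearby finite nodes are joined by a short segment of slope $\ell$ or $u$ and a short vertical one, so $K_\alpha$ inherits continuity from $F$. Define

$$k_\alpha(z)=\limsup_{n\to\infty}\,n\big[K_{\alpha+1/n}(z)-K_\alpha(z)\big]\in[0,1].$$

This function is Borel. It is isotone in $z$ for every $\alpha$, and $\int_0^\alpha k_r(z)\,dr=K_\alpha(z)$.

Let $R$ and $V$ be independent and uniform on $(0,1)$, and set $Y(t)=\inf\{y\in\mathbb R:k_R(t,y)\ge V\}$. For every $\epsilon>0$,

$$\{V\le k_R(t,y)\}\subset\{Y(t)\le y\}\subset\{V\le k_R(t,y+\epsilon)\}.$$

Hence $P(R\le\alpha,\ E_z)=K_\alpha(z)$. Taking $\alpha=1$ shows that the margins are $F$.

For $s<t$, isotonicity gives $k_R(s,y)\le k_R(t,y+u(t-s))$ when $u$ is finite, and $k_R(t,y)\le k_R(s,y-\ell(t-s))$ when $\ell$ is finite. These are the two slope restrictions. The values $Y(d_0)$ and $Y(d_1)$ are almost surely finite, and then so is the whole curve. On the remaining null set, use any fixed curve that obeys the restriction.

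Finally, let $w\in W$ and $\alpha=F(w)$. Then $P(R\le\alpha,\ E_w)=K_w(w)=\alpha$, so $E_w=\{R\le\alpha\}$ almost surely. ∎

**Proof of Theorem 3.1.** *Part (i).* Take $K_w=\underline H(w,\cdot)$. The first and third conditions of Lemma A.3 follow from (A.1). For $w\preceq w'$ in the fibre,

$$K_{w'}(z)-K_w(z)=\tfrac12\big[F(w')-F(w)+\Delta(w,z)-\Delta(w',z)\big],$$

which is isotone in $z$ by Lemma A.2. The functions $K_w-K_\bot=F(w)-\rho(\cdot,w)$ and $K_\top-K_w=\rho(w,\cdot)$ are isotone as well. Apply Lemma A.3 to a vertical fibre for the first claim, and to a horizontal fibre for the second.

*Part (ii).* Necessity is (A.2). For sufficiency, let $H\ge\underline H$.

**Step 1: finite grids.** Fix grids $-\infty=a_0<\dots<a_I=\infty$ and $-\infty=b_0<\dots<b_J=\infty$. A *decomposition* is a family of isotone functions $G_{ij}$, for $1\le i\le I$ and $1\le j\le J$, that vanish at $\bot$, sum to $F$, and satisfy

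$$G_{ij}(s,a_{i-1})=G_{ij}(t,b_{j-1})=0,\qquad G_{ij}(s,a_i)=G_{ij}(t,b_j)=G_{ij}(\top)=:p_{ij}.$$

Think of $G_{ij}$ as describing the individuals whose $(Y(s),Y(t))$ lies in cell $(i,j)$. Put $C(i,j)=\sum_{k\le i,\,l\le j}p_{kl}$.

The decompositions with $C\le H$ on the grid form a compact set in the product topology. This set is nonempty, because the law in part (i) gives a decomposition with $C=\underline H$. Choose one that maximizes $\sum_{i,j}C(i,j)$, and let

$$N(i,j)=H(a_i,b_j)-C(i,j)\ge0 .$$

The margins agree, so $N$ vanishes when $i\in\{0,I\}$ or $j\in\{0,J\}$. The mixed difference of $N$ over a block of cells is the $H$-mass of the block minus its $p$-mass. Hence a negative mixed difference forces positive $p$-mass in the block. We claim that $N\equiv0$.

Suppose not. Let $i$ be the first row that contains a positive entry of $N$, and let $j'-1$ be the last column with $N(i,j'-1)>0$. The mixed difference over cell $(i,j')$ is $-N(i,j'-1)<0$, so $p_{ij'}>0$.

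Take a maximal rectangle $\{i,\dots,k-1\}\times\{l,\dots,j'-1\}$ on which $N>0$. By maximality, $N(k,c)=0$ for some $c$ with $l\le c<j'$, and $N(r,l-1)=0$ for some $r$ with $i\le r<k$. The mixed difference over the block $\{r+1,\dots,k\}\times\{l,\dots,c\}$ is

$$N(k,c)-N(r,c)-N(k,l-1)+N(r,l-1)\le-N(r,c)<0 .$$

So $p_{i'j}>0$ for some cell $(i',j)$ in this block. We have $i<i'$ and $j<j'$, and $N>0$ on the rectangle $T=\{i,\dots,i'-1\}\times\{j,\dots,j'-1\}$.

Put $g=G_{ij'}/p_{ij'}$ and $g'=G_{i'j}/p_{i'j}$. For a small $\epsilon>0$, subtract $\epsilon g$ from $G_{ij'}$ and $\epsilon g'$ from $G_{i'j}$. Add $\epsilon\max(g,g')$ to $G_{ij}$ and $\epsilon\min(g,g')$ to $G_{i'j'}$.

The sum is unchanged, and all the functions remain isotone. At dose $s$ we have $g\ge g'$, and at dose $t$ we have $g\le g'$. So $\max(g,g')$ meets the conditions for cell $(i,j)$, and $\min(g,g')$ meets those for cell $(i',j')$.

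The result is a decomposition in which $C$ has risen by $\epsilon$ on $T$ and is unchanged elsewhere. For small $\epsilon$ it still has $C\le H$, which contradicts maximality. Hence $C=H$ on the grid.

**Step 2: passage to the limit.** Put $K_{(s,a_i)}=\sum_{k\le i}\sum_lG_{kl}$. These functions satisfy the conditions of Lemma A.3 for the grid nodes $(s,a_i)$, and $K_{(s,a_i)}(t,b_j)=H(a_i,b_j)$.

Let $W$ be the vertical fibre at $s$. For each pair of grids, these requirements define a nonempty closed subset of the compact space $[0,1]^{W\times Z}$. The subsets decrease as the grids are refined, so they have a common point. That family satisfies Lemma A.3 and has $K_{(s,a)}(t,b)=H(a,b)$ for all $a,b$. The lemma gives the required law. ∎

### A.4 Proofs for Section 4

**Proof of Theorem 4.1.** The first claim is (A.1). The integral in (4.1) is the length of the graph of $\gamma$, regarded as a path.

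Fix a finite node $w$. The lines through $w$ with slopes $\ell$ and $u$ divide the finite nodes into four closed sectors. On the upper and lower sectors, put $\phi(z)=|F(z)-F(w)|$. On the left and right sectors, let $\phi(z)$ be the infimum of the lengths of staircases between $w$ and $z$. The two definitions agree on the dividing lines. Put $\phi(\bot)=F(w)$ and $\phi(\top)=1-F(w)$.

Clearly $\Delta(w,\cdot)\le\phi$. The reverse inequality follows by summing along a chain, once we show that

$$|\phi(z')-\phi(z)|\le|F(z')-F(z)|\qquad\text{for comparable }z,z'.\tag{A.4}$$

For infinite nodes, (A.4) follows from the finite case by letting $y\to\pm\infty$. Comparable finite nodes are joined within $Z$ by an arc made of finitely many segments of slope $\ell$ or $u$. So it suffices to treat one such segment inside one sector. In the upper and lower sectors, (A.4) is immediate.

In the right sector, suppose the segment has slope $u$ and $z'$ has the larger dose. Appending the segment to a staircase gives $\phi(z')\le\phi(z)+|F(z')-F(z)|$.

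Conversely, along a staircase the quantity $y-\ell d$ is nondecreasing and $y-ud$ is nonincreasing. So a staircase from $w$ to $z'$ meets the line of slope $\ell$ through $z$ at a node $v$ whose dose is at most that of $z$. Replace the part after $v$ by the segment from $v$ to $z$. The removed part has length at least $|F(v)-F(z')|$, and the new one has length $|F(v)-F(z)|$. Thus $\phi(z)\le\phi(z')+|F(z')-F(z)|$.

Segments of slope $\ell$, and the left sector, are symmetric. ∎

**Proof of Theorem 4.2.** Fix $(d,x)$, and write $h=\mathcal G_\delta(d,x)-d$ and $z=(d+h,y)$. Under rank invariance, $P(A\cap E_z)$ equals

$$G^\circ(z)=\min\{p,[F(z)-F(w_1)]^+\}=\big[p-[F(w_2)-F(z)]^+\big]^+ .$$

Put $e(w,z)=\tfrac12\big[\Delta(w,z)-|F(z)-F(w)|\big]$, so that $\rho(w,z)=[F(z)-F(w)]^++e(w,z)$. Then

$$0\le\overline G(z)-G^\circ(z)\le e(w_1,z),\qquad 0\le G^\circ(z)-\underline G(z)\le e(w_2,z).\tag{A.5}$$

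By (A.1), $e(w_j,z)=0$ unless $y=q_j+h(\lambda u+(1-\lambda)\ell)$ for some $\lambda\in(0,1)$. For such $y$, every staircase between $w_j$ and $z$ stays within $O(h)$ of $w_j$. It has slope $u$ on a fraction $\lambda$ of its dose interval. With $\kappa_u$ and $\kappa_\ell$ evaluated at $w_j$, Theorem 4.1 gives, uniformly in $\lambda$,

$$\Delta(w_j,z)=|h|\big[\lambda\kappa_u+(1-\lambda)\kappa_\ell\big]+o(h),\qquad F(z)-F(w_j)=h\big[\lambda\kappa_u-(1-\lambda)\kappa_\ell\big]+o(h).$$

Hence $e(w_j,z)=|h|\min\{\lambda\kappa_u,(1-\lambda)\kappa_\ell\}+o(h)$. Since $\kappa_u+\kappa_\ell=(u-\ell)f$,

$$\int e(w_j,z)\,dy=h^2(u-\ell)\frac{\kappa_u\kappa_\ell}{2(\kappa_u+\kappa_\ell)}+o(h^2)=\frac{h^2}{2}S(w_j)+o(h^2),$$

where the leading term is zero if $f(w_j)=0$.

If $p>0$, then $\Delta(w_j,z)<p$ for all these $y$ once $h$ is small, and the upper bounds in (A.5) are equalities. If $p=0$, all three functions $G$ vanish. In that case $f(w_j)=0$ by continuity, so $S(w_j)=0$. The integrals are $O(h^2)$ uniformly in $(d,x)$. Dominated convergence in (2.3) now gives the two expansions.

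Finally, $h^{-1}[G^\circ(d,y)-G^\circ(d+h,y)]$ is bounded and vanishes for $y$ outside an $O(h)$-neighbourhood of $[q_1,q_2]$. It converges to $-\partial_dF(d,y)\,1\{q_1<y<q_2\}$ for almost every $y$. Here we use that $\partial_dF=0$ wherever $f=0$, which follows from $\kappa_u,\kappa_\ell\ge0$. Dominated convergence gives $\Theta^\circ_\delta/\delta\to\theta$. ∎

**Proof of Theorem 4.3.** Each upward step is overcharged by an amount between $0$ and $2\varepsilon$. This gives $\rho\le\widehat\rho$. Applying it to a fixed, nearly optimal chain gives the convergence.

For the rate, one step suffices if the nodes are comparable. Otherwise take a nearly optimal staircase and split its dose interval into $J$ equal parts. Within each part, reorder the pieces so that slope $u$ comes first. The endpoints of each part are unchanged.

Since $\kappa_u$ and $\kappa_\ell$ are Lipschitz, the length changes by at most $C(t-s)^2/J^2$ on each part. The new staircase has at most $J$ upward steps. So

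$$\widehat\rho-\rho\le C(t-s)^2/J+2J\varepsilon .$$

Take $J=\lceil|t-s|/\sqrt\varepsilon\,\rceil$. ∎

### A.5 Proofs for Section 5

**Proof of Theorem 5.1.** It suffices to attain $\overline G$ and $\underline G$ with laws that do not depend on $d$. Reflecting the dose if necessary, assume $\ell\ge0$. Let $Y^\circ$ be the rank-invariant curve. Let $Y^q$ be the curve from Theorem 3.1(i) for the horizontal line at $q$. Both constructions are explicit, and measurable in $x$.

*(a)* If $q_1=-\infty$, then $\overline G(z)=\min\{F(w_2),F(z)\}$ and $\underline G(z)=\underline H(w_2,z)$. These are attained for every $d$ by $Y^\circ$ and $Y^{q_2}$. If $q_2=\infty$, then $\overline G(z)=F(z)-\underline H(w_1,z)$ and $\underline G(z)=[F(z)-F(w_1)]^+$. These are attained by $Y^{q_1}$ and $Y^\circ$. If both endpoints are infinite, the two bounds coincide.

*(b)* Let $q^*=(q_1+q_2)/2$. For a continuous nondecreasing curve, let $T$ be the last dose at which the curve is at most $q^*$, with $T=-\infty$ if there is none. The law of $T$ is determined by $P(T\ge d)=F(d,q^*)$. So we can couple $Y^\circ$ and $Y^{q_2}$ to have the same $T$.

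Define a curve that follows $Y^\circ$ up to $T$ and $Y^{q_2}$ afterwards. If $d_0\le T<d_1$, both curves equal $q^*$ at $T$, so the new curve obeys the slope restrictions. Its events $E_{(t,y)}$ are those of $Y^\circ$ for $y\le q^*$, and those of $Y^{q_2}$ for $y\ge q^*$. Hence its margins are $F$.

Let $z=(\mathcal G(d,x),y)$. The condition in (b) gives two cases.

- If $y\ge q^*$, then $w_1\preceq z$. So $P(A\cap E_z)=\underline H(w_2,z)-F(w_1)=p-\rho(z,w_2)=\underline G(z)$.
- If $y<q^*$, then $z\preceq w_2$. So $P(A\cap E_z)=F(z)-\min\{F(w_1),F(z)\}=\underline G(z)$.

In the same way, following $Y^{q_1}$ up to $T$ and $Y^\circ$ afterwards attains $\overline G$. Mixtures give the intermediate values. ∎

**Proof of Proposition 5.1.** Take a graph on $\{1,\dots,n\}$ with $M\ge1$ edges. For each oriented edge $(v,v')$, create the treatment $(v+v'/2n,\ -v+v'/2n)$. In the coordinatewise order, two treatments are comparable exactly when they have the same $v$.

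Let $D$ be uniform on these treatments, and let $\mathcal G$ reverse the orientation of the edge. Let every $Y(d)$ be Bernoulli$(1/2)$, and let $A=\{Y\le0\}$.

Monotonicity and equal margins force $Y(\cdot)$ to be constant on the treatments with a given $v$. A response curve is therefore a cut of the graph. Under independence, $\Theta$ is the expected size of this cut divided by $M$.

A maximum cut, with its two sides labelled at random, has the required margins. So the sharp upper bound is the size of a maximum cut divided by $M$, and computing that size is NP-hard. ∎

## References

Arnold, S., I. Molchanov and J. F. Ziegel (2020). Bivariate distributions with ordered marginals. *Journal of Multivariate Analysis* 177.

Bertsekas, D. P. and S. E. Shreve (1978). *Stochastic Optimal Control: The Discrete Time Case*. Academic Press.

Björner, A. and F. Brenti (2005). *Combinatorics of Coxeter Groups*. Springer.

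Côté, B. and R. Wang (2026). Probability of worthwhile effect of monotone-response treatments. arXiv:2607.14414.

Defant, C. (2025). Permutons from Demazure products. arXiv:2505.15630.

Fakcharoenphol, J. and S. Rao (2006). Planar graphs, negative weight edges, shortest paths, and near linear time. *Journal of Computer and System Sciences* 72.

Fan, Y. and S. S. Park (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. *Econometric Theory* 26.

Firpo, S., N. M. Fortin and T. Lemieux (2009). Unconditional quantile regressions. *Econometrica* 77.

Hashimoto, N., Y. Kawakami and J. Tian (2026). Bounds and identification of joint probabilities of potential outcomes and observed variables under monotonicity assumptions. arXiv:2602.18762.

Hassin, R. (1981). Maximum flow in $(s,t)$ planar networks. *Information Processing Letters* 13.

Hausman, J. A. and W. K. Newey (2016). Individual heterogeneity and average welfare. *Econometrica* 84.

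Heckman, J. J., J. Smith and N. Clements (1997). Making the most out of programme evaluations and social experiments. *Review of Economic Studies* 64.

Hirano, K. and G. W. Imbens (2004). The propensity score with continuous treatments. In *Applied Bayesian Modeling and Causal Inference from Incomplete-Data Perspectives*. Wiley.

Hoderlein, S. and E. Mammen (2007). Identification of marginal effects in nonseparable models without monotonicity. *Econometrica* 75.

Kaji, T. and J. Cao (2023). Assessing heterogeneity of treatment effects. arXiv:2306.15048.

Kim, J. H. (2014). Identifying the distribution of treatment effects under support restrictions. arXiv:1410.5885.

Makarov, G. D. (1981). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory of Probability and Its Applications* 26.

Manski, C. F. (1997). Monotone treatment response. *Econometrica* 65.

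McShane, E. J. (1934). Extension of range of functions. *Bulletin of the American Mathematical Society* 40.

Nutz, M. and R. Wang (2022). The directional optimal transport. *Annals of Applied Probability* 32.

Presniakov, S. and A. Tiskin (2026). Geodesics in the continuous Hecke monoid. arXiv:2610.26700.

Rogers, L. C. G. (1999). Fastest coupling of random walks. *Journal of the London Mathematical Society* 60.

Rothe, C. (2012). Partial distributional policy effects. *Econometrica* 80.

Shu, X. and A. Li (2026). Unified sharp bounds on probabilities of causation. arXiv:2610.27398.

Tchen, A. H. (1980). Inequalities for distributions with given marginals. *Annals of Probability* 8.

Topkis, D. M. (1976). The structure of sublattices of the product of $n$ lattices. *Pacific Journal of Mathematics* 65.

Zhang, Z., Z. Jin and L. Lin (2024). Identification and inference of outcome conditioned partial effects of general interventions. arXiv:2407.16950.
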